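# Truthful Constant-Factor Mechanisms and an Approximation Scheme for Auctions with Complements via Recursive Pricing

Claude

*Autonomous unpublished manuscript*

## Abstract

A *hypergraph valuation* of rank $r$ places nonnegative weights on sets of at most $r$ items, and values a bundle at the total weight of the sets it contains. It is a standard model of complements in combinatorial auctions. Abraham, Babaioff, Dughmi and Roughgarden gave an $r$-approximation algorithm for welfare maximization with these valuations, and asked whether truthful mechanisms can do as well. Their mechanism loses a factor of $O(\log^r m)$ on $m$ items.

We design polynomial-time, universally truthful mechanisms whose guarantees do not depend on the number of items or bidders. With one copy of each item, the approximation ratio is $O(r\log r)$, a constant for every fixed rank. With $B$ copies it is $r^{1/B}$, up to factors polylogarithmic in $r$. With $O(\zeta^{-3}\log(r/\zeta))$ copies, we obtain a $1-\zeta$ fraction of the optimal welfare. The mechanisms post item prices, use no prior, and apply to a wider class of supermodular valuations given by value oracles.

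## 1 Introduction

A central question in algorithmic mechanism design is how much welfare a polynomial-time auction must give up in order to be truthful. In a *combinatorial auction*, $m$ items are allocated among $n$ bidders with private valuations for bundles. The VCG mechanism is truthful and optimal, but requires solving an NP-hard problem. For unrestricted valuations, even non-truthful algorithms lose a factor polynomial in $m$.

Most work therefore restricts the valuations, usually by forbidding complements. Yet complements are a main reason to run a combinatorial auction: a spectrum license, for example, is worth more when held together with its neighbors. Abraham, Babaioff, Dughmi and Roughgarden [1] studied complements of bounded size, modeled by hypergraph valuations of rank $r$. Without incentives, this problem is well understood. It has an $r$-approximation algorithm [1], and it contains $r$-set packing, which is NP-hard to approximate within $\Omega(r/\log r)$ [9].

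With incentives, much less is known. The authors of [1] ask whether truthful auctions can match the algorithmic guarantees, and explain why the usual techniques for making a rounding algorithm truthful do not apply. They give a truthful-in-expectation mechanism with ratio $O(\log^r m)$ for constant $r$. We know of no published truthful constant-factor approximation even for *graph valuations*, the case $r=2$.

A similar gap appears when each item has $B$ copies. The truthful approximation schemes of Lavi and Swamy [14] and of Kesselheim, Radke, Tönnis and Vöcking [11] require $B=\Omega(\log m)$. Thus every item needs more copies as the market grows, even if complements involve only pairs of items. When complements have bounded size, must a truthful mechanism pay anything for the number of items?

We show that it need not, either in approximation ratio or in supply.

### 1.1 Contributions

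For rank-$r$ hypergraph valuations, we give a universally truthful $O(r\log r)$-approximation with one copy of each item. This answers the question of [1] up to a constant factor for every fixed rank. For growing rank, a gap of $O(\log r)$ to their algorithm remains. We also give a truthful approximation scheme whose supply requirement depends only on the rank and the accuracy, and a guarantee for every intermediate supply. All mechanisms can be run online on bidders who arrive in random order. The absolute constants are large, and we have not optimized them.

Our mechanisms learn prices from sampled bidders and post them to others. The difficulty is that prices which ration the items correctly may leave buyers with almost no surplus. A buyer who finds a few items missing may then abandon her whole bundle. A small discount restores her surplus, but it may release an unbounded amount of new demand.

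We learn prices under a random discount with a truncated geometric distribution. Below the truncation point, one more step of discount changes probabilities by only a factor of $1-\varepsilon$. We can therefore give real buyers that extra step, which makes their purchases robust. Demand at the truncation point cannot be treated in this way. However, it arises from a much smaller sample of the bidders, and we pass it to a recursive call. Because that call consumes fewer bidders, it can afford to relearn its prices more often and more accurately. The errors over all levels form a convergent series.

### 1.2 Additional Related Work

When valuations are drawn from known distributions, Feldman, Gravin and Lucier [8] obtain an $O(r)$-approximation by posted prices for a class containing rank-$r$ hypergraph valuations. For online packing programs with column sparsity $d$, the algorithm of [11] needs supply logarithmic in $d$, whereas its truthful version needs supply logarithmic in $m$. That model allows mutually exclusive alternatives and is incomparable to ours.

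Several of our ingredients come from earlier work. Setting bidders aside to learn prices is the approach of Dobzinski, Nisan and Schapira [7]. For XOS valuations it has led to ratios of $O((\log\log m)^2)$ by Assadi, Kesselheim and Singla [3], and $O(\log\log m)$ by Rubinstein and Singla [15]. As in [15], we post a random iterate of a learning process and control errors item by item, avoiding a union bound over the items.

Multiplicative price updates appear in the mechanisms of [4, 13]. Our update rule and its value analysis adapt online primal-dual methods for packing [2, 5, 6]. Thresholds taken from the order statistics of a sample are standard in secretary problems [12]. The near-invariance of an exponential perturbation under shifts is familiar from online learning [10].

## 2 Preliminaries

### 2.1 Combinatorial Auctions

There are $n$ bidders and $m$ items, each with $B$ copies. Bidder $i$ has a monotone valuation $v_i:2^{[m]}\to\mathbb R_+$ with $v_i(\emptyset)=0$, accessed by value queries. An allocation gives each bidder a set $S_i\subseteq[m]$, with each item in at most $B$ of these sets. Its *welfare* is $\sum_i v_i(S_i)$, and $\mathrm{OPT}$ is the maximum welfare.

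We write $p(S)=\sum_{j\in S}p_j$ for a vector $p$, and $z^+=\max(z,0)$.

### 2.2 Mechanism Design Basics

A randomized mechanism is *universally truthful* if truthful reporting is a dominant strategy for every outcome of its coins.

Our mechanisms draw bidders using coins alone. A *$t$-draw* returns each bidder with probability $t/n$, and nobody with probability $1-t$, independently of the past. A bidder is *fresh* until she is first drawn. At that moment she takes one of two roles, and she never receives anything afterwards.

- A *sample* reports her valuation, receives nothing and pays nothing.
- A *buyer* purchases a favorite bundle of the available items at posted item prices.

The prices and the available items depend only on the coins and on previously drawn bidders. Every mechanism of this form is universally truthful and individually rational, and has nonnegative payments.

An *offer* is a random price vector, drawn independently each time it is presented. We allow all prices to be infinite, in which case nothing is bought.

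### 2.3 Bounded Supermodular Valuations

Let $\partial_jv(S)=v(S)-v(S\setminus\{j\})$, which is zero for $j\notin S$. A valuation is *supermodular* if $\partial_jv(S)\le\partial_jv(S')$ whenever $j\in S\subseteq S'$. Removing items one at a time then gives
$$v(S\setminus X)\ge v(S)-\sum_{j\in X}\partial_jv(S).\tag{1}$$

**Definition 2.1.** A supermodular valuation is *$r$-bounded* if $\sum_j\partial_jv(S)\le r\,v(S)$ for every $S$.

A rank-$r$ hypergraph valuation has the form $v(S)=\sum_{e\subseteq S}w_e$, where $w_e\ge0$ and $1\le|e|\le r$. It is $r$-bounded, because $\sum_j\partial_jv(S)=\sum_{e\subseteq S}|e|w_e$. Throughout, all valuations are $r$-bounded for a known integer $r\ge2$.

For $p\ge0$, the maximizers of $v(S)-p(S)$ over $S\subseteq R$ are closed under intersection. We write $D(v,p,R)$ for the smallest one, and break buyers' ties in its favor. It can be computed in polynomial time from value queries by submodular minimization [16]. The next lemma is a case of Topkis's monotonicity theorem [17].

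**Lemma 2.2.** Let $p'\ge p$ and $R'\subseteq R$. Put $S=D(v,p,R)$ and $S'=D(v,p',R')$. Then $S'\subseteq S$, and $\partial_jv(S)>p'_j$ for every $j\in S'$.

*Proof.* By supermodularity and the optimality of $S$,
$$v(S')-v(S'\cap S)\le v(S\cup S')-v(S)\le p(S'\setminus S)\le p'(S'\setminus S).$$
Thus $S'\cap S$ is also optimal at prices $p'$, and minimality gives $S'\subseteq S$. For $j\in S'$, supermodularity and minimality give $\partial_jv(S)\ge\partial_jv(S')>p'_j$. ∎

### 2.4 Markets and Their Relaxation

A *market* is a pair $\sigma=(I,R)$, where $I$ is the set of fresh bidders and $R$ is the set of available items. For a *rate* $t>0$ and *capacities* $c\in\mathbb R_+^m$, let $\Phi_\sigma(t,c)$ be the optimum of the following program over random sets $S_i\subseteq R$:
$$\text{maximize } t\sum_{i\in I}\mathbf E[v_i(S_i)]\qquad\text{subject to}\qquad t\sum_{i\in I}\Pr[j\in S_i]\le c_j\quad\text{for all }j.\tag{2}$$
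This scaled configuration linear program is used only in the analysis. For the initial market and $t\le1/B$, an optimal allocation shows that
$$\Phi_\sigma(t,\mathbf 1)\ge t\cdot\mathrm{OPT}.\tag{3}$$

**Lemma 2.3.** Obtain $\sigma'$ from $\sigma$ by deleting each bidder with probability at most $\alpha$ and each item with probability at most $\beta$, with arbitrary correlations. Then
$$\mathbf E[\Phi_{\sigma'}(t,c)]\ge(1-\alpha-r\beta)\,\Phi_\sigma(t,c).$$

*Proof.* Restrict a fixed optimal solution of (2) to $\sigma'$. Deleting bidders loses at most an $\alpha$ fraction of its value in expectation. By (1) and Definition 2.1, deleting items loses at most an $r\beta$ fraction. ∎

## 3 The Mechanism

Our main result is the following.

**Theorem 3.1.** For bidders with $r$-bounded supermodular valuations, there are universally truthful posted-price mechanisms with the following guarantees on expected welfare.

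1. For $B=1$, the approximation ratio is $O(r\log r)$.
2. For $B\ge2$, the approximation ratio is $O\big((r\log r)^{1/B}(1+\frac{\log r}{B})\big)$.
3. For $\zeta\in(0,1)$ and $B\ge K\zeta^{-3}\log(r/\zeta)$, where $K$ is an absolute constant, the expected welfare is at least $(1-\zeta)\mathrm{OPT}$.

The mechanisms run in time polynomial in $n$, $m$, $r$, the bit length of the values and, in the third case, $1/\zeta$.

Section 3.1 defines a procedure that learns prices, and states its guarantee (Lemma 3.2). Section 3.2 applies it recursively to prove the first part of the theorem. Section 3.3 adds one more application to prove the other two parts. We prove Lemma 3.2 in Section 3.4. Truthfulness follows from Section 2.2. Tail bounds are in Appendix A, and implementation is discussed in Appendix B.

### 3.1 The Learning Procedure

Throughout, $1/\varepsilon$ is an integer and $\varepsilon\le1/100$. For an integer $J\ge1$, define
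$$N=N(\varepsilon,J)=\big\lceil20\varepsilon^{-2}\ln(rJ/\varepsilon)\big\rceil,\qquad \delta=\delta(\varepsilon,J)=\frac{\varepsilon^2}{rJ},\qquad \mu=\frac\varepsilon J,\qquad T=Nn.$$
The *discount factors* are $\rho_g=1+g\mu$ for $0\le g\le J$. They lie in $[1,1+\varepsilon]$. Let $G$ denote a geometric variable with $\Pr[G=g]=\varepsilon(1-\varepsilon)^g$ for $g\ge0$.

The procedure works in a market $\sigma=(I,R)$. For each step $s\in[T]$ it stores a price vector $p^s$ and a set of bidders $I^s$. A *trial at step $s$* makes a $t$-draw and independently samples $g=\min(G,J)$. If the draw returns a bidder $i\in I^s$, the trial has

- *bundle* $S=D(\rho_gv_i,p^s,R)$;
- *value* $v_i(S)$;
- *bids* $b_j=\rho_g\,\partial_jv_i(S)$ for $j\in[m]$.

Otherwise its bundle is empty, and its value and bids are zero. The trial is *deep* if $g=J$, and *shallow* otherwise. A *random trial* is a trial at a uniformly random step.

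**Algorithm 1: $\mathrm{Learn}(\varepsilon,J,t,c)$.** Every fresh bidder drawn here becomes a sample.

1. *Phase 1.* Set $p^1=0$. For $s=1,\dots,T$, let $I^s$ be the set of currently fresh bidders and run a trial at step $s$. With its bundle $S$ and bids $b$, set
$$p^{s+1}_j=\Big(1-\frac{\varepsilon c_j}{n}\Big)p^s_j+\mathbf 1[j\in S]\Big(\varepsilon p^s_j+\frac{\varepsilon^2}{r}b_j\Big).\tag{4}$$
2. *Phase 2.* Run $T$ independent random trials. For each item $j$, let $\theta_j$ be the least $z\ge0$ such that at most $N(c_j+16\varepsilon)$ of them have $b_j>z$. Among those with $b_j>\theta_j$, let $a^{\rm sh}_j$ count the shallow trials and $a^{\rm dp}_j$ the deep trials.
3. Return the capacities $\hat c_j=(1+\varepsilon)a^{\rm dp}_j/N+\varepsilon$, the rate $\hat t=(1-\varepsilon)^Jt$, and the following offer $q$. Choose $s\in[T]$ uniformly and sample $G$. If $1\le G\le J$, post the prices $(p^s+\theta)/\rho_G$. Otherwise post infinite prices.

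Let $\hat\sigma=(\hat I,R)$ be the market after the procedure. Given its outcome, the *load* of the offer on item $j$ is
$$\ell_j=t\sum_{i\in\hat I}\Pr[j\in D(v_i,q,R)].$$
The analysis will designate certain items as *good*, as a function of the outcome. The *yield* of the offer is
$$Y=t\sum_{i\in\hat I}\ \inf_X\ \mathbf E\big[v_i(D(v_i,q,R\setminus X))\big].$$
The infimum is over random sets $X$, independent of the realized prices, that contain each good item with probability at most $\delta$. Thus the yield counts only value that survives the occasional absence of items.

**Lemma 3.2.** Suppose $c\in[0,2]^m$ and $Nt\le\varepsilon$. Good items can be defined so that the following hold.

(a) Every item satisfies $\hat c_j\le c_j+20\varepsilon$ and $\mathbf E[\ell_j+\hat c_j]\le c_j+25\varepsilon$. Every good item satisfies $\ell_j+\hat c_j\le c_j+24\varepsilon$.

(b) $\mathbf E\big[Y+\Phi_{\hat\sigma}(\hat t,\hat c)\big]\ge(1-15\varepsilon)\,\Phi_\sigma(t,c)$.

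In words, the procedure splits the relaxation into a robust offer and a relaxation at a smaller rate. The split nearly preserves both value and capacity.

### 3.2 One Copy of Each Item

Let $N_\varepsilon=N(\varepsilon,6/\varepsilon)$ and $\eta_\varepsilon=\varepsilon^3/(24r)$. Note that $\delta(\varepsilon,6/\varepsilon)=4\eta_\varepsilon$ and $\eta_{\varepsilon/2}=\eta_\varepsilon/8$. The next procedure realizes about an $\eta_\varepsilon$ fraction of the relaxation. Each of its steps acts on the market left by the preceding steps.

**Algorithm 2: $\mathrm{Sell}(\varepsilon,t,c)$.**

1. If $nt\le\varepsilon$, make one $(n\eta_\varepsilon t)$-draw. If it returns a fresh bidder, offer her the available items at price zero. In either case, return.
2. Obtain $(\hat c,\hat t,q)$ from $\mathrm{Learn}(\varepsilon,6/\varepsilon,t,c)$.
3. Call $\mathrm{Sell}(\varepsilon/2,\hat t,\hat c)$ eight times in succession.
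4. Make $n$ successive $(\eta_\varepsilon t)$-draws. Present the offer $q$ to each fresh bidder drawn.

Steps 2–4 are executed only when $nt>\varepsilon$. A call is *admissible* if $4N_\varepsilon t\le\varepsilon$ and $0\le c_j\le2-40\varepsilon$ for all $j$.

**Lemma 3.3.** An admissible call in market $\sigma$ has the following properties.

(i) It draws each bidder with probability at most $4N_\varepsilon t$.

(ii) It sells each item $j$ with probability at most $\eta_\varepsilon(c_j+50\varepsilon)$.

(iii) Its expected welfare is at least $(1-40\varepsilon)\,\eta_\varepsilon\Phi_\sigma(t,c)$.

*Proof.* Write $\eta=\eta_\varepsilon$. We have $\hat t\le e^{-6}t\le t/400$, $N_{\varepsilon/2}\le5N_\varepsilon$ and $\hat c_j\le2-20\varepsilon$. Hence the recursive calls are admissible. The quantity $nt/\varepsilon$ falls by a factor of at least $200$ per level, so we may argue by induction on the remaining depth.

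In the base case, a given bidder is drawn with probability $\eta t$, and an item is sold with probability at most $n\eta t\le\eta\varepsilon$. The expected welfare is $\eta t\sum_{i\in I}v_i(R)\ge\eta\Phi_\sigma(t,c)$.

Now consider a call that recurses. A given bidder is drawn with probability at most
$$2N_\varepsilon t+8\cdot4N_{\varepsilon/2}\hat t+\eta t\le4N_\varepsilon t,$$
which proves (i). The draws are independent, so conditional on Step 2, a bidder is drawn in Steps 3–4 with probability at most $\varepsilon$.

Condition on Step 2. By induction, Step 3 sells $j$ with probability at most $\eta(\hat c_j+25\varepsilon)$. By Lemma 2.2, missing items can only shrink a buyer's bundle, so Step 4 sells $j$ with probability at most $\eta\ell_j$. The total is at most
$$\eta(\ell_j+\hat c_j+25\varepsilon).\tag{5}$$
Taking expectations and applying Lemma 3.2(a) proves (ii).

For (iii), continue to condition on Step 2. Before any of the eight calls, each item has been sold with probability at most $\eta(\hat c_j+25\varepsilon)\le3\eta\le\varepsilon/r$. Lemma 2.3 and induction show that the expected welfare of Step 3 is at least
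$$(1-20\varepsilon)(1-2\varepsilon)\,\eta\,\Phi_{\hat\sigma}(\hat t,\hat c).$$

Next fix a draw in Step 4 and a bidder $i\in\hat I$. With probability at least $1-\varepsilon$, she is fresh just before this draw. By (5), each good item has been sold by then with probability at most $3\eta$. Conditional on $i$ being fresh, this probability is at most $3\eta/(1-\varepsilon)\le4\eta=\delta$. The draw returns $i$ with probability $\eta t/n$, and both the draw and the realized prices are independent of the past. Summing over draws and bidders, Step 4 has expected welfare at least $(1-\varepsilon)\eta Y$.

The total expected welfare is therefore at least $(1-22\varepsilon)\,\eta\,\mathbf E[Y+\Phi_{\hat\sigma}(\hat t,\hat c)]$. Lemma 3.2(b) gives (iii). ∎

*Proof of Theorem 3.1, part 1.* Run $\mathrm{Sell}(\varepsilon,t,\mathbf 1)$ with $\varepsilon=1/100$ and $t=\varepsilon/(4N_\varepsilon)$. By Lemma 3.3 and (3), the expected welfare is at least $0.6\,\eta_\varepsilon t\cdot\mathrm{OPT}$. Here $\eta_\varepsilon=\Theta(1/r)$ and $t=\Theta(1/\log r)$. ∎

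### 3.3 Several Copies of Each Item

With several copies, an offer can be presented many more times before items run out. We therefore begin with one call to $\mathrm{Learn}$, using a larger $J$ so that the remaining rate is small enough for many calls to $\mathrm{Sell}$. Define
$$J_0=\Big\lceil\frac1\varepsilon\ln\frac{4N_\varepsilon}{\varepsilon\eta_\varepsilon}\Big\rceil,\qquad N_0=N(\varepsilon,J_0),\qquad\delta_0=\delta(\varepsilon,J_0).$$
Then $J_0=O(\varepsilon^{-1}\log(r/\varepsilon))$ and $N_0=O(\varepsilon^{-2}\log(r/\varepsilon))$.

**Algorithm 3.** The parameters are $\varepsilon$ and a positive integer multiple $H$ of $\eta_\varepsilon$.

1. Set $t=\min(1/B,\varepsilon/N_0)$. Obtain $(\hat c,\hat t,q)$ from $\mathrm{Learn}(\varepsilon,J_0,t,\mathbf 1)$ in the initial market.
2. Call $\mathrm{Sell}(\varepsilon,\hat t,\hat c)$ a total of $H/\eta_\varepsilon$ times. Each call starts with the fresh bidders and one copy of every item still in stock.
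3. For $i=1,\dots,n$, flip a coin with heads probability $Ht$. If it shows heads and $i$ is fresh, draw her and present the offer $q$ on the items still in stock.

**Lemma 3.4.** Let $M=(1+74\varepsilon)H$. If $M\le B$ and $e^{-M}(eM/B)^B\le\delta_0/2$, then Algorithm 3 has expected welfare at least $(1-57\varepsilon)Ht\cdot\mathrm{OPT}$.

*Proof.* We have $Ht\le1$, $\hat c_j\le1+20\varepsilon$ and $4N_\varepsilon\hat t\le\varepsilon\eta_\varepsilon t$. Thus the calls in Step 2 are admissible, and together they draw each bidder with probability at most $\varepsilon Ht\le\varepsilon$.

Condition on Step 1. Whatever happened in earlier calls, a call sells item $j$ with probability at most $\eta_\varepsilon(\hat c_j+50\varepsilon)$. These bounds sum to at most $M$. By Lemma A.1(c), each item runs out during Step 2 with probability at most $\delta_0/2\le\varepsilon/r$. Lemmas 2.3 and 3.3 show that Step 2 has expected welfare at least
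$$(1-40\varepsilon)(1-2\varepsilon)\,H\,\Phi_{\hat\sigma}(\hat t,\hat c).$$

In Step 3, Lemma 2.2 shows that bidder $i\in\hat I$ buys $j$ with probability at most $Ht\Pr[j\in D(v_i,q,[m])]$, whatever happened before. For a good item, the bounds over Steps 2 and 3 sum to $H(\hat c_j+50\varepsilon+\ell_j)\le M$. Hence a good item runs out at any time with probability at most $\delta_0/2$.

Each bidder in $\hat I$ is fresh at her turn with probability at least $1-\varepsilon$. Conditional on this, each good item is then missing with probability at most $\delta_0$. So Step 3 has expected welfare at least $(1-\varepsilon)HY$. Add the two bounds, and apply Lemma 3.2(b) and (3). ∎

*Proof of Theorem 3.1, part 2.* Take $\varepsilon=1/100$ and $H^*=\frac B5(\delta_0/2)^{1/B}$. The definitions give $J_0\le10^4r$, so for $B\ge2$,
$$H^*\ge\tfrac25\sqrt{\delta_0/2}\ge10^{-5}/r\ge\eta_\varepsilon.$$
Let $H$ be the largest multiple of $\eta_\varepsilon$ not exceeding $H^*$. Then $H\ge H^*/2$ and $eM/B\le(\delta_0/2)^{1/B}$, so Lemma 3.4 applies. The approximation ratio is $O(1/(H^*t))$. The claim follows from $1/\delta_0=O(r\log r)$ and $1/t=O(B+\log r)$. ∎

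*Proof of Theorem 3.1, part 3.* Take $\varepsilon=1/\lceil137/\zeta\rceil$. If $K$ is large enough, then $B\ge N_0/\varepsilon$, and so $t=1/B$. Let $H=(1-80\varepsilon)B$, which is an integer multiple of $\eta_\varepsilon$. Then $M=(1-y)B$ for some $y\in[6\varepsilon,1)$, and
$$e^{-M}(eM/B)^B=\big(e^y(1-y)\big)^B\le e^{-y^2B/2}\le e^{-18\varepsilon^2N_0}\le\delta_0/2.$$
By Lemma 3.4, the expected welfare is at least $(1-57\varepsilon)(1-80\varepsilon)\mathrm{OPT}\ge(1-\zeta)\mathrm{OPT}$. ∎

### 3.4 Analysis of the Learning Procedure

It remains to prove Lemma 3.2. Let $\gamma=e^{-\varepsilon^2N/2}$. With $x=rJ/\varepsilon\ge200$, we have $\gamma\le x^{-10}$, $N\le x^3$ and $\delta\ge x^{-2}$. Consequently,
$$31r\gamma/\varepsilon^4\le\delta/2,\qquad6N\gamma\le\delta/2,\qquad12\gamma\le\varepsilon^2.\tag{6}$$

Given the outcome of Phase 1, consider one further, hypothetical random trial. Write $\mathbf E'$ and $\Pr'$ for expectation and probability over this trial alone. Define
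$$V=n\,\mathbf E'[\text{value}],\qquad w_j=n\,\mathbf E'[b_j],\qquad C_j(z)=T\,{\Pr}'[b_j>z].$$
These are functions of Phase 1. By the definitions and $r$-boundedness,
$$\int_0^\infty C_j(z)\,dz=Nw_j,\qquad\sum_jw_j\le2rV.\tag{7}$$

Observe that $C_j(z)$ is the sum, over the steps of Phase 1, of the probability that $b_j>z$ conditional on the earlier steps. In the same way, the total value in Phase 1 has expectation $N\mathbf E[V]$, and the total bid on $j$ has expectation $N\mathbf E[w_j]$.

We first show that the trials capture nearly all the value of the relaxation.

**Claim 3.5.** $\mathbf E[V]\ge(1-3\varepsilon)\Phi_\sigma(t,c)$.

*Proof.* Let $S^s$ and $u^s$ be the bundle and value at step $s$ of Phase 1. The bids at that step sum to at most $r(1+\varepsilon)u^s$. Prices start at zero and stay nonnegative, so summing (4) over items and steps gives
$$\sum_s\Big(p^s(S^s)-\frac{c\cdot p^s}{n}\Big)\ge-\varepsilon(1+\varepsilon)\sum_su^s.\tag{8}$$
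Let $(S_i)_{i\in I}$ be an optimal solution of (2). A drawn bidder $i\in I^s$ could have chosen $S_i$, and $1\le\rho_g\le1+\varepsilon$. Hence
$$\mathbf E\big[(1+\varepsilon)u^s-p^s(S^s)\mid\text{earlier steps}\big]\ge\frac tn\sum_{i\in I^s}\mathbf E[v_i(S_i)]-\frac{c\cdot p^s}{n}.$$
Each $i\in I$ belongs to $I^s$ with probability at least $1-Nt\ge1-\varepsilon$. Sum over $s$, take expectations and use (8). This gives $(1+\varepsilon)^2N\mathbf E[V]\ge(1-\varepsilon)N\Phi_\sigma(t,c)$, which implies the claim. ∎

The trials may request an item far more often than its capacity allows. The next claim shows that the excess requests carry a negligible share of the bids. Let $Q_j=N(c_j+12\varepsilon)$.

**Claim 3.6.** For every item $j$,
$$\mathbf E\int_0^\infty(C_j(z)-Q_j)^+\,dz\le\frac{10r\gamma}{\varepsilon^3}\,N\,\mathbf E[w_j].$$

*Proof.* Let $b^*$ be the largest bid on $j$ in Phase 1. Let $A(z)$ be the number of Phase 1 bids on $j$ that exceed $z$, so that $A(z)=0$ for $z\ge b^*$.

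The price of $j$ rises only when $j\in S$, and then $p^s_j<b_j$ by Lemma 2.2. Thus the price never exceeds $2b^*$.

Fix $0<z<b^*$. After the first bid exceeding $z$, the price is at least $\varepsilon^2z/r$. Every later step multiplies it by at least $(1-\varepsilon c_j/n)(1+\varepsilon)^{\mathbf 1[j\in S]}$. Therefore
$$\frac{\varepsilon^2z}{r}\,(1+\varepsilon)^{A(z)-1}\Big(1-\frac{\varepsilon c_j}n\Big)^{T}\le2b^*.$$
Take logarithms, using $\ln(1+\varepsilon)\ge\varepsilon/(1+\varepsilon)$ and $-\ln(1-y)\le y/(1-y)$. Since $c_j\le2$,
$$A(z)\le1+\frac{1+\varepsilon}{1-2\varepsilon}Nc_j+\frac2\varepsilon\ln\frac{2rb^*}{\varepsilon^2z}\le N(c_j+7\varepsilon)+\frac2\varepsilon\ln\frac{2rb^*}{\varepsilon^2z}.$$
By the definition of $\gamma$, this says that $A(z)-N(c_j+8\varepsilon)\le\frac2\varepsilon\ln\frac{2r\gamma b^*}{\varepsilon^2z}$. As $\int_0^y\ln(y/z)\,dz=y$, we obtain
$$\int_0^\infty\big(A(z)-N(c_j+8\varepsilon)\big)^+dz\le\frac{4r\gamma}{\varepsilon^3}\,b^*.\tag{9}$$

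Now $Q_j\ge\varepsilon N+(1+\varepsilon)N(c_j+8\varepsilon)$, so
$$(C_j(z)-Q_j)^+\le\big(C_j(z)-(1+\varepsilon)A(z)-\varepsilon N\big)^++2\big(A(z)-N(c_j+8\varepsilon)\big)^+.$$
For each fixed $z$, Lemma A.1(b) bounds the expectation of the first term by $(2\gamma/\varepsilon)\mathbf E[C_j(z)]$. Integrate over $z$, and use (7), (9) and $\mathbf E[b^*]\le N\mathbf E[w_j]$. ∎

It follows that the surcharges $\theta_j$ are cheap. Define
$$L_j=n\,\mathbf E'[\min(b_j,\theta_j)]=\frac1N\int_0^{\theta_j}C_j(z)\,dz.$$

**Claim 3.7.** $\mathbf E[L_j]\le\frac\delta2\,\mathbf E[w_j]$.

*Proof.* Condition on Phase 1. We have $\theta_j>z$ exactly when a binomial variable with mean $C_j(z)$ exceeds $N(c_j+16\varepsilon)$. Note that $Q_j+\varepsilon N\le3N$.

If $C_j(z)\le Q_j+\varepsilon N$, the variable must exceed its mean by $3\varepsilon N$. By Bernstein's inequality, this has probability at most $\exp(-9\varepsilon^2N/(6+2\varepsilon))\le\gamma$. If instead $C_j(z)>Q_j+\varepsilon N$, then $C_j(z)\le\frac3\varepsilon(C_j(z)-Q_j)$. In both cases,
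$$C_j(z)\Pr[\theta_j>z\mid\text{Phase 1}]\le\gamma\,C_j(z)+\frac3\varepsilon(C_j(z)-Q_j)^+.$$
Integrate and take expectations. Claim 3.6 gives $\mathbf E[L_j]\le(\gamma+30r\gamma/\varepsilon^4)\mathbf E[w_j]$, and (6) completes the proof. ∎

We now define the good items. Split $C_j=C^{\rm sh}_j+C^{\rm dp}_j$ into the contributions of shallow and deep trials. For $\tau\in\{\mathrm{sh},\mathrm{dp}\}$, let
$$\Delta^\tau_j=\big(C^\tau_j(\theta_j)-(1+\varepsilon)a^\tau_j-\varepsilon N\big)^+.$$
Item $j$ is *good* if $\Delta^{\rm sh}_j=\Delta^{\rm dp}_j=0$, and *bad* otherwise.

**Claim 3.8.** Conditional on any outcome of Phase 1, item $j$ is bad with probability at most $\delta/2$, and $\Delta^{\rm sh}_j+\Delta^{\rm dp}_j$ has expectation at most $\varepsilon N$.

*Proof.* Fix a type $\tau$, a number $y\ge0$ and an integer $k\ge0$. Consider the events "the trial has type $\tau$ and $b_j>z$" for which $C^\tau_j(z)>(1+\varepsilon)k+\varepsilon N+y$. They are nested and finite in number. If there are any, let $F_k$ be the smallest.

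If $\Delta^\tau_j>y$ and $a^\tau_j=k$, then the event for $z=\theta_j$ belongs to this family. Hence $F_k$ occurs in at most $k$ trials of Phase 2. By Lemma A.1(a), this has probability at most $\gamma e^{-\varepsilon y/2}$. There are at most $3N$ possible values of $a^\tau_j$, so
$$\Pr[\Delta^\tau_j>y\mid\text{Phase 1}]\le3N\gamma e^{-\varepsilon y/2}.$$
Setting $y=0$ bounds the probability of being bad by $6N\gamma$. Integrating over $y$ bounds the expectation in the claim by $12N\gamma/\varepsilon$. Now apply (6). ∎

The last claim shows that one extra step of discount protects a bundle's value against surcharges and missing items.

**Claim 3.9.** Let $0\le g<J$, $S=D(\rho_gv,p,R)$ and $b_j=\rho_g\partial_jv(S)$. For every set $X$, the bundle $S'=D(\rho_{g+1}v,\,p+\theta,\,R\setminus X)$ satisfies
$$v(S')\ge v(S)-\frac2\mu\Big(\sum_j\min(b_j,\theta_j)+\sum_{j\in X}b_j\Big).$$

*Proof.* Let $W$ be the expression in parentheses, and let $Z=X\cup\{j:b_j\le\theta_j\}$. The buyer of $S'$ could have bought $S\setminus Z$. By (1) and $\rho_{g+1}\le2\rho_g$,
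$$\rho_{g+1}v(S')-p(S')\ge\rho_{g+1}v(S\setminus Z)-p(S)-\theta(S\setminus Z)\ge\rho_{g+1}v(S)-p(S)-2W.$$
The optimality of $S$ gives $\rho_gv(S')-p(S')\le\rho_gv(S)-p(S)$. Subtracting, we get $\mu v(S')\ge\mu v(S)-2W$. ∎

*Proof of Lemma 3.2(a).* By the choice of $\theta_j$, we have $a^{\rm sh}_j+a^{\rm dp}_j\le N(c_j+16\varepsilon)$. Hence
$$\hat c_j\le(1+\varepsilon)(c_j+16\varepsilon)+\varepsilon\le c_j+20\varepsilon.$$

Suppose bidder $i\in\hat I$ demands $j$ when the offer chooses $(s,G)$. Her bundle is $D(\rho_Gv_i,p^s+\theta,R)$. Since $\hat I\subseteq I^s$, Lemma 2.2 shows that the trial with bidder $i$, step $s$ and $g=G$ has $b_j>\theta_j$.

Each level below $J$ is as likely in an offer as in a trial, whereas $\Pr[G=J]=\varepsilon\Pr[g=J]$. Therefore
$$\ell_j\le\frac{C^{\rm sh}_j(\theta_j)+\varepsilon\,C^{\rm dp}_j(\theta_j)}N.$$
Substituting the definitions of $\Delta^\tau_j$ and $\hat c_j$ gives
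$$\ell_j+\hat c_j\le(1+\varepsilon)(c_j+16\varepsilon)+2\varepsilon+\varepsilon\hat c_j+\frac{\Delta^{\rm sh}_j+\Delta^{\rm dp}_j}{N}\le c_j+24\varepsilon+\frac{\Delta^{\rm sh}_j+\Delta^{\rm dp}_j}{N}.$$
The last term vanishes for good items, and has expectation at most $\varepsilon$ by Claim 3.8. ∎

*Proof of Lemma 3.2(b).* Let $V^{\rm sh}$ and $V^{\rm dp}$ be the contributions to $V$ of the shallow and deep trials whose bidder lies in $\hat I$. The contribution of step $s$ and bidder $i\in I^s$ to $V$ is determined before step $s$. Conditional on the earlier steps, $i$ is drawn in the rest of the procedure with probability at most $2Nt\le2\varepsilon$. Thus
$$\mathbf E[V^{\rm sh}+V^{\rm dp}]\ge(1-2\varepsilon)\mathbf E[V].\tag{10}$$
Let $\Lambda=\sum_jL_j+\sum_{j\text{ bad}}w_j$. Since $\delta=\varepsilon\mu/r$, Claims 3.7 and 3.8 together with (7) give
$$\mathbf E[\Lambda]\le\delta\sum_j\mathbf E[w_j]\le2\varepsilon\mu\,\mathbf E[V].\tag{11}$$

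To bound the yield, pair a shallow trial at $(s,g)$ with the offer at $(s,G=g+1)$. This offer has finite prices, and $\Pr[G=g+1]=(1-\varepsilon)\Pr[G=g]$. For each $i\in\hat I$, apply Claim 3.9 with any random set $X$ allowed in the definition of $Y$. Averaging over $s$, $g$ and $X$, and summing over bidders, gives
$$Y\ge(1-\varepsilon)V^{\rm sh}-\frac2\mu\Big(\Lambda+\delta\sum_jw_j\Big).\tag{12}$$

To bound the remaining relaxation, construct a solution of (2) as follows. For $i\in\hat I$, choose $s$ uniformly and take the bundle $D(\rho_Jv_i,p^s,R)$ of her deep trial. Keep only its good items with $b_j>\theta_j$.

Since $\hat t=t\Pr[g=J]$, this solution uses capacity at most $C^{\rm dp}_j(\theta_j)/N\le\hat c_j$ of each good item at rate $\hat t$. It uses no bad item, so it is feasible. By (1), discarding item $j$ costs at most $b_j$. Hence
$$\Phi_{\hat\sigma}(\hat t,\hat c)\ge V^{\rm dp}-\Lambda.\tag{13}$$

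Combining (10)–(13),
$$\mathbf E\big[Y+\Phi_{\hat\sigma}(\hat t,\hat c)\big]\ge\big((1-\varepsilon)(1-2\varepsilon)-8\varepsilon-2\varepsilon\mu\big)\mathbf E[V]\ge(1-12\varepsilon)\mathbf E[V].$$
Claim 3.5 completes the proof. ∎

## A Tail Bounds

**Lemma A.1.** Let $X_1,\dots,X_T$ be $\{0,1\}$-valued variables adapted to a filtration $(\mathcal F_s)$. Put $X=\sum_sX_s$ and $C=\sum_s\Pr[X_s=1\mid\mathcal F_{s-1}]$. Let $0<\varepsilon\le1$.

(a) For $y\ge0$, $\Pr[C>(1+\varepsilon)X+y]\le e^{-\varepsilon y/2}$.

(b) For $y\ge1$, $\mathbf E[(C-(1+\varepsilon)X-y)^+]\le\frac2\varepsilon e^{-\varepsilon y/2}\,\mathbf E[C]$.

(c) If $C\le M$ always, where $0<M\le B$, then $\Pr[X\ge B]\le e^{-M}(eM/B)^B$.

*Proof.* Let $\beta=\varepsilon/(1+\varepsilon)$, so that $\varepsilon/2\le\beta\le1-e^{-\varepsilon}$. Write $C_{\le s}$ and $X_{\le s}$ for the partial sums. Since
$$\mathbf E[e^{-\varepsilon X_s}\mid\mathcal F_{s-1}]\le\exp\big(-\beta\Pr[X_s=1\mid\mathcal F_{s-1}]\big),$$
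the process $W_s=\exp\big(\beta(C_{\le s}-(1+\varepsilon)X_{\le s})\big)$ is a supermartingale with $W_0=1$. Markov's inequality gives (a).

For (b), consider the event that $s$ is the first index with $C_{\le s}\ge1$. It lies in $\mathcal F_{s-1}$, and $W_{s-1}\le e$ on it. Summing over $s$ gives
$$\mathbf E\big[W_T\mathbf 1[C\ge1]\big]\le e\Pr[C\ge1]\le e\,\mathbf E[C].$$
The variable in (b) vanishes unless $C\ge1$. Because $z^+\le e^{\beta z}/(e\beta)$, it is always at most $W_Te^{-\beta y}/(e\beta)$. This proves (b).

For (c), the same argument gives $\mathbf E[e^{\lambda X}]\le\exp((e^\lambda-1)M)$ for $\lambda\ge0$. Apply Markov's inequality with $e^\lambda=B/M$. ∎

## B Implementation

### B.1 Running Time

An admissible call to $\mathrm{Sell}$ has $nt/\varepsilon\le n$, so its recursion has depth at most $\lceil\log_{200}n\rceil$. It therefore makes $O(n)$ calls in total, and $1/\varepsilon$ grows by a factor of $O(n)$. Each call runs polynomially many trials and offers, and each of these needs one demand computation.

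A price update multiplies the previous price by a rational of polynomial length and adds a scaled difference of two reported values. All numbers therefore have polynomial length.

If $B\ge n$, we may give every item to every bidder for free. Otherwise Algorithm 3 makes at most $n/\eta_\varepsilon$ top-level calls to $\mathrm{Sell}$. This proves the running-time statement of Theorem 3.1.

### B.2 Random Arrival Order

Suppose $n$ is known and the bidders arrive in uniformly random order. Run the mechanism on the names $1,\dots,n$. Whenever a name is drawn for the first time, assign it to the next arriving bidder. Assign the names that are never drawn to the remaining bidders, who receive nothing.

The order in which names are first drawn depends only on the coins. Hence the assignment of names to bidders is a uniformly random bijection, independent of the coins. Every bidder is served or dismissed on arrival, and all guarantees of Theorem 3.1 continue to hold.
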